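\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\rem}[1]{\langle #1\rangle}
\def\dt{\partial_t}
\def\pa{\partial}
\def\ls{\lesssim}
\def\ep{\varepsilon}
\def\cD{\mathcal D}
\def\cN{\mathcal N}
\def\cP{\mathcal P}
\def\cC{\mathcal C}
\def\cF{\mathcal F}
\def\bT{\mathbf T}

\title[Relativistic MHD contact discontinuities]{On the existence of contact discontinuities in general relativistic ideal magnetohydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

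\begin{document}

\begin{abstract}
We study contact discontinuities of relativistic ideal magnetohydrodynamics in three space dimensions, either on a given spacetime or coupled to the Einstein equations. When the magnetic field is transversal to the initial interface, we prove local well-posedness for a general equation of state, with no Rayleigh--Taylor sign condition. Existence was previously known for planar flows in Minkowski space under that sign condition. We also show that transversality cannot be omitted: near a spherical bubble at rest in a uniform field there are smooth compatible data with no piecewise smooth solution on any time interval.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Eulerian formulation}

This paper is concerned with contact discontinuities for the equations of relativistic ideal magnetohydrodynamics (MHD):
\begin{equation}\label{mhd}
\begin{cases}
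\nabla_\mu(\rho u^\mu)=0,\\
\nabla_\mu(u^\mu b^\nu-u^\nu b^\mu)=0,\\
\nabla_\mu \bT^{\mu\nu}=0,\qquad \bT^{\mu\nu}=(e+p+|b|^2)u^\mu u^\nu+\big(p+\frac12|b|^2\big)g^{\mu\nu}-b^\mu b^\nu .
\end{cases}
\end{equation}
We work on $[0,T]\times\mathbb T^3$. The metric $g$ has signature $(-,+,+,+)$, and the slices $t=\text{const}$ are spacelike. The four-velocity $u$ and the magnetic four-vector $b$ satisfy $g(u,u)=-1$, $u^0>0$ and $g(u,b)=0$, and $|b|^2=g(b,b)$. The energy density $e(\rho,S)$ is a smooth function of the rest mass density $\rho>0$ and the entropy $S$, and $p=\rho e_\rho-e$ is the pressure. We assume only that
\begin{equation}\label{eos}
e_\rho>0,\qquad e_S>0,\qquad 0<c_s^2:=\rho e_{\rho\rho}/e_\rho\le 1 .
\end{equation}

Two problems are treated together. In problem (F), $g$ is a fixed smooth metric, for instance that of Minkowski. In problem (E), $g$ is unknown and solves the Einstein equations
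\begin{equation}\label{einstein}
\mathbf G_{\mu\nu}:=\mathrm{Ric}_{\mu\nu}-\tfrac12(\operatorname{tr}\mathrm{Ric})g_{\mu\nu}=\bT_{\mu\nu}.
\end{equation}

A \emph{contact discontinuity} is a solution which is smooth on each side of a moving surface $\Sigma(t)$, with spacetime conormal $\mathsf n$, and satisfies
\begin{equation}\label{jumpE}
u^\mu\mathsf n_\mu=0,\qquad \jump{u}=\jump{b}=0,\qquad\jump p=0,\qquad \jump g=\jump{\pa g}=0\quad\text{on }\Sigma(t).
\end{equation}
Here $\jump f=f^+-f^-$. The density and the entropy may jump. Where $b^\mu\mathsf n_\mu\ne0$, the conditions on $u,b,p$ are the Rankine--Hugoniot conditions for a surface that no matter crosses \cite{Anile,Lich}. They describe two plasmas in contact, threaded by the same field lines.

For (E) we use wave coordinates. With $\Gamma_\nu=g_{\nu\kappa}g^{\mu\mu'}\Gamma^\kappa_{\mu\mu'}$, the reduced Einstein equations are
\begin{equation}\label{reduced}
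\mathbf G_{\mu\nu}-\bT_{\mu\nu}=\nabla_{(\mu}\Gamma_{\nu)}-\tfrac12g_{\mu\nu}\nabla^\kappa\Gamma_\kappa .
\end{equation}
They are equivalent to a system $g^{\mu\nu}\pa_\mu\pa_\nu g=\mathcal Q(g,\pa g,\bT)$ with $\mathcal Q$ smooth \cite{FB}.

\subsection{Lagrangian reformulation}

Set
\[
\omega=\sqrt{-\det g},\qquad v^i=u^i/u^0,\qquad D=\omega\rho u^0,\qquad B^i=\omega(u^0b^i-u^ib^0).
\]
We identify a spatial vector $B$ with $(0,B)$, and put $V=(1,v)$ and $\tau=\sqrt{-g(V,V)}$. The original unknowns are recovered from
\begin{equation}\label{prim}
u=V/\tau,\qquad \rho=\tau D/\omega,\qquad b=(\tau/\omega)\big(B+g(B,u)u\big).
\end{equation}
The first two equations of \eqref{mhd} imply $u_\nu\nabla_\mu\bT^{\mu\nu}=-e_Su^\mu\pa_\mu S$. Hence \eqref{mhd} is equivalent to
\begin{gather}
\dt D+\Div(Dv)=0,\quad \dt B=\curl(v\times B),\quad \Div B=0,\quad \dt S+v\cdot\nabla S=0,\label{transport}\\
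\pa_\mu(\omega\bT^\mu_i)=\tfrac12\omega\bT^{\mu\nu}\pa_ig_{\mu\nu},\qquad i=1,2,3.\label{momentum}
\end{gather}
The operators in \eqref{transport} are the Euclidean ones, and the metric does not appear there.

Let $\eta$ be the flow of $v$, with $\eta(0,x)=x$, and let $J=\det\nabla\eta$. From now on all unknowns are composed with $\eta$ and keep their names. The Eulerian derivatives become $\nabla^\eta=(\nabla\eta)^{-T}\nabla$ and $\pa_0^\eta=\dt-v\cdot\nabla^\eta$, which together we denote by $\pa^\eta$. As in the incompressible problem of Gu and Wang \cite{GW}, the magnetic field can be eliminated. Indeed, \eqref{transport} integrates to
\begin{equation}\label{cauchy}
v=\dt\eta,\qquad D=D_0/J,\qquad S=S_0,\qquad B=J^{-1}X\eta,\qquad\text{where } X:=B_0\cdot\nabla .
\end{equation}
In particular $JB\cdot\nabla^\eta=X$ is a given vector field, independent of time. Define
\[
m_i=J\omega\bT^0_i,\qquad \sigma_i=\tau b_i,\qquad q=\omega\big(p+\tfrac12|b|^2\big).
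\]
Then $\omega(\bT^j_i-v^j\bT^0_i)=q\delta^j_i-B^j\sigma_i$. Put $\Sigma=\Sigma(0)$ and $\Omega=\mathbb T^3\setminus\Sigma$. The equations \eqref{momentum}, \eqref{reduced} and \eqref{jumpE} become the following problem for $Y=(\eta,g)$:
\begin{equation}\label{lag}
\begin{cases}
\cP_1(Y):=\dt m-X\sigma+J\nabla^\eta q-\frac12J\omega\bT^{\mu\nu}\nabla^\eta g_{\mu\nu}=0&\text{in }\Omega,\\
\cP_2(Y):=-Jg^{\mu\nu}\pa^\eta_\mu\pa^\eta_\nu g+J\mathcal Q(g,\pa^\eta g,\bT)=0&\text{in }\Omega,\\
\jump Y=0,\quad\jump B=0,\quad\jump p=0,\quad \jump{\pa^\eta g}=0&\text{on }\Sigma,\\
(\eta,\dt\eta,g,\dt g)|_{t=0}=(\mathrm{Id},v_0,g_0,g_1).
\end{cases}
\end{equation}
We write $\cP=(\cP_1,\cP_2)$. In problem (F) the unknown is $Y=\eta$, the metric is the given one evaluated at $(t,\eta)$, and $\cP_2$ is omitted.

\subsection{Previous works}

For non-relativistic MHD, Morando, Trakhinin and Trebeschi \cite{MTT1,MTT2} constructed contact discontinuities in two dimensions. They assumed the Rayleigh--Taylor sign condition on the jump of the normal derivative of the pressure. Trakhinin and Wang \cite{TW} treated the problem with surface tension. Wang and Xin \cite{WX} removed the sign condition, in two and three dimensions and without loss of derivatives. They used the Lagrangian formula for the magnetic field and observed that a transversal field controls the trace of the flow map on the interface. Their theorem concerns polytropic gases. For these the gradient of the flow map is continuous across the interface, and their proof relies on that fact.

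In the relativistic case the only existence theorem known to us is that of Trakhinin \cite{Trak}. It is restricted to two-dimensional flows in Minkowski space and assumes the sign condition. This leaves open the three-dimensional problem, the need for the sign condition, and the coupling to gravity. We settle all three.

Among related problems, relativistic plasma--vacuum interfaces with tangential fields are studied in \cite{TW2,STW}. Transmission problems for the reduced Einstein equations were used by Andersson, Oliynyk and Schmidt \cite{AOS} to construct self-gravitating elastic bodies. A plasma differs from an elastic body in that its energy controls only four of the nine first spatial derivatives of the displacement.

\section{Main results}

\subsection{Statement of the results}

Let $\Sigma\subset\mathbb T^3$ be a smooth closed two-sided surface. It need not be connected or separate the torus. Let $\bar\Omega$ be the compact manifold obtained by attaching two copies of $\Sigma$ to $\Omega$. Smoothness of data and solutions always refers to $\bar\Omega$, so jumps are allowed. All states are assumed \emph{admissible}: $D_0>0$, $J>0$, the slices are spacelike and $V$ is timelike.

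By Lemma \ref{convex} below, the equation $\cP(Y)=0$ can be solved for $\dt^2Y$. So the data $(v_0,B_0,D_0,S_0,g_0,g_1)$ determine the Taylor series of $Y$ at $t=0$. They are \emph{compatible to order $k$} if this series satisfies the jump conditions in \eqref{lag} up to $O(t^{k+1})$. In particular $\jump{B_0}=0$.

\begin{theorem}\label{main}
Consider problem {\rm(F)} or {\rm(E)} under \eqref{eos}. Let the data be smooth and compatible to all orders, with $\Div B_0=0$, and suppose that
\begin{equation}\label{trans}
B_0\ \text{is nowhere tangent to }\Sigma .
\end{equation}
\begin{enumerate}
\item[(i)] For some $T>0$, \eqref{lag} has a solution $Y\in C^\infty([0,T]\times\bar\Omega)$. It is unique in $C^{n_0}$, where $n_0$ is an absolute constant.
\item[(ii)] Suppose a smooth solution exists on $[0,T]$, and a sequence of data satisfying the hypotheses converges to its data in $C^\infty(\bar\Omega)$. Then their solutions eventually exist on $[0,T]$ and converge to it in $C^\infty$.
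\item[(iii)] For each $n\ge n_0$ there is $k$ such that data of class $C^{2k}$, compatible to order $k$, suffice for a unique local solution of class $C^n$.
\item[(iv)] In problem {\rm(E)}, suppose that the constraints $\mathbf G^{0\mu}=\bT^{0\mu}$ and the gauge conditions $\Gamma_\mu=0$ hold at $t=0$. Then the solution satisfies \eqref{einstein}. Any smooth solution of \eqref{mhd}, \eqref{einstein}, \eqref{jumpE} with the same initial induced metric, second fundamental form and matter fields agrees with it near $t=0$, up to a change of coordinates.
\end{enumerate}
\end{theorem}

No condition is placed on the size of the jumps or on the normal derivative of the pressure. The next result shows that the constraints and the compatibility conditions can be met together.

\begin{proposition}\label{data}
Take a smooth solution of {\rm(F)}, or of {\rm(E)} in wave coordinates, with no discontinuity. Let $\Sigma$ be transversal to its initial magnetic field, and let $s\in C^\infty(\Sigma)$. For small $\ep$ there are data with $\jump{S_0}=\ep s$ that satisfy the hypotheses of Theorem \ref{main}, including those of {\rm(iv)} in case {\rm(E)}.
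\end{proposition}

For example, one may start from a spatially homogeneous solution with $B_0$ in the $x_3$ direction and let $\Sigma$ be any graph over $\mathbb T^2$.

A connected surface that bounds a region carries no net magnetic flux, so it must violate \eqref{trans}. Existence can then fail.

\begin{theorem}\label{non}
Consider problem {\rm(F)} for the Minkowski metric, with $\Sigma$ a round sphere and $B_0\neq0$ constant. Let $D_0,S_0$ be constant on each side, and such that the state at rest has $\jump p=0$ and $\jump e\ne0$. There exist $v_0\in C^\infty(\mathbb T^3)$, arbitrarily small in $C^\infty$, for which the data are compatible to all orders but \eqref{lag} has no solution in $C^7([0,T]\times\bar\Omega)$ for any $T>0$.
\end{theorem}

\begin{remark}
The proofs also apply to non-relativistic MHD, with $L=\frac12D_0|v|^2-Je(D_0/J,S_0)-|h|^2/(2J)$ in Lemma \ref{convex} and with $\jump\rho\ne0$ in Theorem \ref{non}. Thus the existence result of \cite{WX} extends to general equations of state, and its transversality hypothesis cannot be dropped. Unlike \cite{WX}, part {\rm(iii)} loses derivatives. We have not tried to minimize the loss.
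\end{remark}

\subsection{Strategy of the proof}

We take two ideas from \cite{GW}. The first is to replace the magnetic field by the fixed derivative $X$ of the flow map. The second is to combine this with the good unknown of Alinhac \cite{Alinhac}. After the first step the matter Lagrangian depends on the derivatives of $\eta$ only through $(\dt\eta,X\eta,J)$. It is convex in $\dt\eta$ and concave in $(X\eta,J)$. The linearized energy therefore controls $\dt\xi$, $X\xi$ and $\Div^\eta\xi$, where $\xi$ is the displacement.

The good unknown removes the other derivatives of $\xi$ from the lower order terms, but it leaves interface terms of order zero in $\xi$. One is the Rayleigh--Taylor term. Another comes from the jump of the second derivatives of the metric. Since $X$ is transversal, every such term can be rewritten as an interior term involving only $\xi$ and $X\xi$, whatever its sign or symmetry. This is a form of the trace observation of \cite{WX}, and it places matter and gravity in one linear transmission problem.

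For a general equation of state $\nabla^\eta v$ jumps, and the usual multiplier $\dt\xi-\xi\cdot\nabla^\eta v$ is not an allowed test function. Its jump is parallel to $B$, however. We remove it by adding a multiple of $B$, whose divergence is again an $X$-derivative.

The linear estimates require a background that satisfies the jump conditions exactly. We show that these conditions define a graph over a linear space, and run a Nash--Moser iteration on that graph.

Theorem \ref{non} has a different mechanism. Where $X$ is tangent to $\Sigma$, the jump conditions force the tangential acceleration to vanish to first order. A torsional Alfv\'en wave arriving along the grazing field lines violates this.

\section{Preliminary}

\subsection{Notation}

We write $\norm\cdot$ for the norm of $L^2(\Omega)$ and $|\cdot|_n$ for that of $C^n([0,T]\times\bar\Omega)$. Let $\cF$ be the space of smooth functions on $[0,T]\times\bar\Omega$ that vanish to infinite order at $t=0$. We give the proofs for (E). For (F), one deletes the metric components of all unknowns and equations.

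Until Section \ref{secnon} we assume \eqref{trans}. Let $\phi$ be the signed distance to $\Sigma$, oriented so that $\beta:=X\phi>0$ in a thin collar. The $+$ side is $\phi>0$. Functions on $\Sigma$ are extended to the collar independently of $\phi$. We fix a cutoff $\chi(\phi)$ supported in the collar and equal to $1$ near $\Sigma$.

Let $Z_0=\dt$, and let $Z_1,\dots,Z_l$ generate the smooth vector fields on $\mathbb T^3$ tangent to $\Sigma$. A product of $|I|$ of the fields $Z_0,\dots,Z_l$ is denoted by $Z^I$. By \eqref{trans}, there are $a_j,a_{ji}\in C^\infty(\bar\Omega)$ such that
\begin{equation}\label{span}
\pa_j=a_jX+\sum_{i\ge1} a_{ji}Z_i,\qquad j=1,2,3.
\end{equation}

\subsection{Geometric identities}

Put $\cN_\mu=J\pa^\eta_\mu\phi$ and $\cN=(\cN_1,\cN_2,\cN_3)$. On $\Sigma$ these quantities involve only tangential derivatives of $\eta$, so they do not jump if $\jump\eta=0$. We have
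\begin{equation}\label{geo}
B\cdot\cN=\beta,\qquad J\Div^\eta(fB)=Xf,\qquad B\cdot\nabla^\eta v=\dt B+(\dt\log J)B .
\end{equation}
By the Piola identity, $-J\nabla^\eta$ is the formal adjoint of $J\Div^\eta$.

Let $\delta$ denote linearization with respect to $Y$, and put $\xi=\delta\eta$. The good unknown of a quantity $f$ is $\dot f=\delta f-\xi\cdot\nabla^\eta f$. The chain rule gives
\begin{equation}\label{good}
\delta(\pa^\eta_\mu f)=\pa^\eta_\mu\dot f+\xi\cdot\nabla^\eta\pa^\eta_\mu f,\qquad \delta J=J\Div^\eta\xi .
\end{equation}

\subsection{Convexity of the Lagrangian}

By \eqref{prim},
\begin{equation}\label{Q}
\omega|b|^2=\omega^{-1}\big(g(B,V)^2-g(V,V)g(B,B)\big)=:QB\cdot B .
\end{equation}
The symmetric matrix $Q=Q(g,v)$ is positive definite, because a nonzero spatial vector is never parallel to $u$. We use the standard action density of relativistic MHD (see \cite{Ach}),
\[
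\ell(g,v,B,D,S)=-\omega e(\tau D/\omega,S)-\tfrac12QB\cdot B,\qquad L(x,g,v,h,J)=J\ell\Big(g,v,\frac hJ,\frac{D_0}J,S_0\Big).
\]

\begin{lemma}\label{convex}
At $h=X\eta$ we have $L_v=m$, $-L_h=\sigma=QB$ and $L_J=q$. The Hessian of $L$ in $v$ is positive definite. Its Hessian in $(h,J)$ is negative definite.
\end{lemma}

\begin{proof}
We have $\pa\tau/\pa v^i=-u_i$ and $B=\omega(u^0b-b^0u)$. Differentiating and using \eqref{Q}, we obtain
\[
\ell_{v^i}=\omega\big((\rho e_\rho+|b|^2)u^0u_i-b^0b_i\big)=\omega\bT^0_i,\qquad \ell_{B^i}=-\tau b_i,\qquad \ell-D\ell_D-B\cdot\ell_B=q .
\]
These are the three identities. The second derivative of $L$ in $v$, in the direction $\zeta$, is
\[
\frac{J\omega\rho e_\rho}{\tau^2}\Big(g(\zeta,\zeta)+(1-c_s^2)g(u,\zeta)^2\Big)+\frac J\omega\Big(g(\zeta,\zeta)g(B,B)-g(B,\zeta)^2\Big).
\]
It is positive for $\zeta\neq0$, since $g$ is positive definite on spatial vectors. The second derivative in $(h,J)$, in the direction $(h',J')$, is
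\[
-J^{-1}\Big(\omega\rho^2e_{\rho\rho}J'^2+Q(h'-J'B)\cdot(h'-J'B)\Big).
\]
It is negative unless $(h',J')=0$.
\end{proof}

\subsection{Parametrization of the jump conditions}

Since $p_\rho>0$, the relation $p(\rho^+,S_0^+)=p(\rho^-,S_0^-)$ defines $\rho^+$ as a smooth function of $(x,\rho^-)$, on the open set where it is solvable. With this $\rho^+$, put $\lambda(x,\rho^-)=D_0^+\rho^-/(D_0^-\rho^+)$. Define
\[
\cC(Y)=\chi\,1_{\phi>0}\,\phi\,\big(\beta^{-1}(\lambda-1)XY^-\big)\big|_\Sigma,\qquad
\Pi w=w-\chi\,1_{\phi>0}\big(\jump w+\phi\jump{\pa_\phi w}\big).
\]
The operator $\Pi$ projects onto the functions with $\jump w=\jump{Xw}=0$. The function $\cC(Y)$ depends only on traces from the $-$ side, and its own traces from that side vanish. Therefore $\mathrm{Id}+\cC$ and $\mathrm{Id}-\cC$ are inverse to each other.

\begin{lemma}\label{chart}
The jump conditions in \eqref{lag} are equivalent to
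\begin{equation}\label{jumpL}
\jump Y=0,\qquad XY^+=\lambda XY^- ,
\end{equation}
and hence to $Y=w+\cC(w)$ with $\Pi w=w$.
\end{lemma}

\begin{proof}
Assume $\jump Y=0$. Then $v$, $\tau$, $\omega$ and $\cN$ do not jump. Since $\rho=\tau D_0/(\omega J)$, the condition $\jump p=0$ means $J^+=\lambda J^-$. Since $J^{-1}Xg=B\cdot\nabla^\eta g$ is a transversal derivative, the conditions $\jump B=0$ and $\jump{\pa^\eta g}=0$ together mean $\jump{J^{-1}XY}=0$. These two relations imply \eqref{jumpL}. Conversely, \eqref{jumpL} and $X\eta\cdot\cN=\beta J$ give $J^+=\lambda J^-$, and then both relations hold. Finally, $w=Y-\cC(Y)$ satisfies $\jump w=\jump Y$ and $\jump{Xw}=XY^+-\lambda XY^-$.
\end{proof}

\section{The linearized problem}

\subsection{A degenerate transmission problem}

Let $\cD=\sum\cD_j(t,x)\pa_j$ be a spatial first order operator with matrix coefficients. For a vector function $W$, write $U=U(W)=(W,\dt W,\cD W)$. We consider
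\begin{equation}\label{lin}
\begin{cases}
\dt(M\dt W+N\cD W)+\cD^*P+A''U=f,\\
P=A\cD W-N^T\dt W+A'W,\qquad\jump W=0.
\end{cases}
\end{equation}
Here $\cD^*P=-\sum\pa_j(\cD_j^TP)$ is taken in the sense of distributions on $\mathbb T^3$. Thus \eqref{lin} includes the transmission condition $\jump{\cD_\phi^TP}=0$, where $\cD_\phi=\sum\cD_j\pa_j\phi$. We assume:
\begin{enumerate}
\item[(H1)] $M$ and $A$ are symmetric and positive definite.
\item[(H2)] There is a matrix $E$ such that $E\cD W=XW$ for all $W$.
\item[(H3)] There are matrices $K,K'$, with $\jump K=0$, such that $\cD(\dt W+KW)=\dt(\cD W)+K'U$ in $\Omega$ for all $W$.
\end{enumerate}
All these matrices are smooth on $[0,T]\times\bar\Omega$, and $\mathbf c$ denotes their collection. The constants below may depend on $T$, $\Sigma$, $B_0$, $|\mathbf c|_2$ and the lower bounds in (H1).

\subsection{Energy estimates}

We begin with the estimate in $L^2$.

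\begin{lemma}\label{basic}
Let $W\in C^2$ and $r\in C^1$ satisfy $\jump W=0$ and
\[
\dt(M\dt W+N\cD W)+\cD^*(A\cD W-N^T\dt W+r)=f,
\]
with $U=0$ and $r=0$ at $t=0$. Then
\[
\norm{U(t)}^2\ls\int_0^t\big(\norm f^2+\norm{\dt r}^2\big).
\]
\end{lemma}

\begin{proof}
The function $\dt W+KW$ does not jump, so we may test the equation with it. Apply (H3). The two terms $\pm N\dt(\cD W)\cdot\dt W$ cancel, and we obtain
\begin{multline*}
\frac d{dt}\int_\Omega\Big(\frac12M\dt W\cdot\dt W+\frac12A\cD W\cdot\cD W+(M\dt W+N\cD W)\cdot KW+r\cdot\cD W\Big)\\
\ls\norm U\big(\norm U+\norm f+\norm r+\norm{\dt r}\big).
\end{multline*}
The last two terms of the integral are $O(\norm U(\norm W+\norm r))$. Moreover,
\[
\norm{W(t)}^2+\norm{r(t)}^2\ls\int_0^t\big(\norm U^2+\norm{\dt r}^2\big).
\]
The claim follows from (H1), Cauchy's inequality and Gronwall's lemma.
\end{proof}

\begin{lemma}\label{high}
If $W,f\in\cF$ satisfy \eqref{lin}, then for every $n\ge2$,
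\begin{equation}\label{tame}
|W|_{n-2}\le C_n\big(|f|_n+|\mathbf c|_{n+2}|f|_0\big).
\end{equation}
The same constant works when $W$ and $f$ are considered on a shorter interval $[0,T']$.
\end{lemma}

\begin{proof}
Let $\Theta=(1+|\mathbf c|_{n+2})^{1/n}$. By interpolation, $|\mathbf c|_j\ls\Theta^{\max(j-2,0)}$ for $j\le n+2$. Set
\[
\mathfrak E(t)=\sum_{|I|\le n}\Theta^{-|I|}\norm{Z^IU(t)},\qquad \mathfrak F=\sum_{j\le n}\Theta^{-j}|f|_j .
\]

{\it Step 1: commutators.} Fix $I$ with $|I|=k\le n$. Let $\rem G$ denote any finite sum of terms $aZ^{I'}G$ with $|I'|<k$ and $|a|_1\ls\Theta^{k-1-|I'|}$. Then, for every $i$,
\begin{equation}\label{rem}
\norm{\rem U}+\norm{Z_i\rem U}+\norm{\dt\rem{Z_iW}}\ls\Theta^k\mathfrak E .
\end{equation}
The last bound holds because $\dt$ commutes with the $Z_i$ and $\dt W$ is a component of $U$.

Leibniz's rule gives $Z^I(cG)=cZ^IG+\rem G$ for each coefficient $c$. It also gives $[Z^I,\cD]W=\rem{\nabla W}$. By \eqref{span} and (H2), therefore,
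\begin{equation}\label{com1}
Z^I\cD W=\cD Z^IW+\rem U+\sum_i\rem{Z_iW}.
\end{equation}
In the same way, $[Z^I,\cD^*]P=\sum_j\pa_j\rem U+\rem U$ in distributions. For $G$ smooth on $\bar\Omega$, the transposes of \eqref{span} and (H2) give
\[
\pa_jG=-\cD^*(E^Ta_jG)+\sum_{i\geq1}(Z_i+\Div Z_i)(a_{ji}G).
\]
The fields $Z_i$ are tangent to $\Sigma$, so they produce no measure on $\Sigma$. Hence
\begin{equation}\label{com2}
Z^I\cD^*P=\cD^*\big(Z^IP+\rem U\big)+\sum_iZ_i\rem U+\rem U .
\end{equation}

{\it Step 2: tangential estimates.} Apply $Z^I$ to \eqref{lin}. By \eqref{com1} and \eqref{com2}, $Z^IW$ solves the equation of Lemma \ref{basic}, with
\[
r=A'Z^IW+\rem U+\sum_i\rem{Z_iW}
\]
and with right-hand side
\[
f_I=Z^If-A''Z^IU+\rem U+\sum_i\big(Z_i\rem U+\dt\rem{Z_iW}\big).
\]
By \eqref{rem}, $\norm{f_I}+\norm{\dt r}\ls\Theta^k(\mathfrak E+\mathfrak F)$. By \eqref{rem} and \eqref{com1}, we also have $\norm{Z^IU-U(Z^IW)}\ls\Theta^k\int_0^t\mathfrak E$. Lemma \ref{basic}, summed over $I$, now yields $\mathfrak E(t)^2\ls\mathfrak F^2+\int_0^t\mathfrak E^2$. Thus $\mathfrak E\ls\mathfrak F$.

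{\it Step 3: normal estimates.} We claim that every spacetime derivative of order $|\alpha|\le n$ satisfies
\begin{equation}\label{full}
\norm{\pa^\alpha W(t)}\ls\Theta^{|\alpha|}\mathfrak F .
\end{equation}
Away from $\Sigma$ this is Step 2. In the collar, use $\phi$ as a coordinate. If $\pa^\alpha$ contains at most one $\pa_\phi$, then \eqref{full} follows from Step 2, \eqref{span} and (H2).

By (H2), $E\cD_\phi=\beta\,\mathrm{Id}$. So $\cD_\phi^TA\cD_\phi$ is positive definite. On each side, \eqref{lin} therefore expresses $\pa_\phi^2W$ through $f$ and derivatives of $W$ of order at most two that contain at most one $\pa_\phi$. The $j$-th derivatives of the coefficients in this expression are $O(\Theta^j)$ for $j\le n$. Differentiating it proves \eqref{full} by induction on the number of factors $\pa_\phi$.

Finally, Sobolev's inequality and interpolation give $|W|_{n-2}\ls\Theta^n\mathfrak F\ls|f|_n+\Theta^n|f|_0$. The interpolation constants do not depend on $T'$, since $f$ extends by zero to $t<0$.
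\end{proof}

\subsection{Solvability of \eqref{lin}}

\begin{proposition}\label{solv}
For each $f\in\cF$, the problem \eqref{lin} has a solution $W\in\cF$, which satisfies \eqref{tame}. It is the only $C^2$ solution with zero initial data.
\end{proposition}

\begin{proof}
Uniqueness follows from Lemma \ref{basic}, with $r=A'W$, and Gronwall's lemma.

For existence, let $0<\ep\le1$. Replace $\cD$ by $(\cD,\ep\nabla)$ and $A$ by $A\oplus\mathrm{Id}$, and extend $N,A',A'',E$ by zero. Since $\nabla(KW)=K\nabla W+(\nabla K)W$, the hypotheses (H1)--(H3) hold with bounds independent of $\ep$.

For fixed $\ep$ the energy controls $\nabla W$, and we use the Galerkin method in $H^1(\mathbb T^3)$. Differentiate the Galerkin equations $k$ times in $t$ and test with $\dt^{k+1}W$. As in Lemma \ref{basic}, the top order terms in $N$ cancel, and the remaining terms containing $\nabla\dt^{k+1}W$ are integrated by parts in time. This gives a solution with $\dt^kW\in L^\infty(0,T;H^1)$ and $\dt^kW(0)=0$ for all $k$. At each time, these derivatives solve strongly elliptic transmission problems in divergence form. Elliptic regularity and induction on the number of spatial derivatives show that $W\in\cF$.

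By Lemma \ref{high}, these solutions are bounded in every $C^n$, uniformly in $\ep$. A subsequence converges to a solution of \eqref{lin} as $\ep\to0$.
\end{proof}

\subsection{Linearization of \eqref{lag}}

\begin{proposition}\label{linear}
Let $Y$ be smooth and admissible, and let it satisfy \eqref{jumpL}. Then the problem
\begin{equation}\label{linP}
\cP'(Y)\delta Y=f\ \text{ in }\Omega,\qquad \jump{\delta Y}=0,\quad\delta(XY^+-\lambda XY^-)=0\ \text{ on }\Sigma
\end{equation}
is equivalent to a problem of the form \eqref{lin} for $W=(\xi,\dot g)$, in which {\rm(H1)--(H3)} hold. The coefficients are smooth functions of $(t,x)$ and of the derivatives of $Y$ of order at most three.
\end{proposition}

\begin{proof}
We write $c$ for any coefficient of the kind just described. Define
\[
\cD W=(X\xi,\ J\Div^\eta\xi,\ \nabla\dot g).
\]
Then (H2) is clear. By \eqref{good}, we have $\delta g=cW$, $\delta(\pa^\eta g)=cU$ and $\delta\bT=cU$.

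{\it Step 1: the interior equations.} Put $M_1=L_{vv}$, $N_1=L_{v(h,J)}$ and $A_1=-L_{(h,J)(h,J)}$. By Lemma \ref{convex}, $M_1$ and $A_1$ are positive definite, and
\begin{align*}
\delta m&=M_1\dt\xi+N_1(X\xi,J\Div^\eta\xi)+cW,\\
P_1:=(\delta\sigma,-\dot q)&=A_1(X\xi,J\Div^\eta\xi)-N_1^T\dt\xi+cW .
\end{align*}
By \eqref{good},
\[
\delta\cP_1=\dt\delta m-X\delta\sigma+J\nabla^\eta\dot q+cU .
\]

Let $H^{ab}$ be $J$ times the inverse metric in the coordinates $(t,x)$. Then $H^{00}<0$, because the slices are spacelike. The block $(H^{ij})$ is positive definite, because $\dt$ is timelike in these coordinates. Using \eqref{good} twice, we get
\[
\delta\cP_2=-Jg^{\mu\nu}\pa^\eta_\mu\pa^\eta_\nu\dot g+cU=-\pa_a(H^{ab}\pa_b\dot g)+cU .
\]
Take $M_2=-H^{00}$, $N_2=-(H^{0j})$, $A_2=(H^{ij})$ and $P_2^i=H^{ib}\pa_b\dot g$. With block diagonal $M,N,A$ and $P=(P_1,P_2)$, the equation in $\Omega$ has the form \eqref{lin}, and (H1) holds.

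{\it Step 2: removal of the interface terms.} On each side of the collar,
\[
\cD_\phi^TP=\big(\beta\delta\sigma-\cN\dot q,\ \cN_\mu g^{\mu\nu}\pa_\nu^\eta\dot g\big)
=\big(\beta\delta\sigma-\cN\delta q,\ \cN_\mu g^{\mu\nu}\delta(\pa_\nu^\eta g)\big)+RW,
\]
where the matrix $R$ contains $\nabla^\eta q$ and $\nabla^\eta\pa^\eta g$. Replace $P$ by $P-\chi\beta^{-1}E^TRW$. In $\Omega$ this changes $\cD^*P$ by $X(\chi\beta^{-1}RW)=cU$, so only $A'$ and $A''$ are affected. On $\Sigma$ it cancels $RW$.

Since $\jump{\nabla^\eta g}=0$, the conditions $\jump W=0$ and $\jump{\delta Y}=0$ are equivalent. The interface conditions of \eqref{lin} now read
\begin{equation}\label{natural}
\jump{\delta Y}=0,\qquad\beta\jump{\delta\sigma}=\cN\jump{\delta q},\qquad\cN_\mu g^{\mu\nu}\jump{\delta(\pa^\eta_\nu g)}=0 .
\end{equation}

{\it Step 3: equivalence of the interface conditions.} By Lemma \ref{chart}, a variation satisfying the interface conditions of \eqref{linP} is tangent to a curve of maps satisfying \eqref{jumpL}. Along this curve $\sigma$, $q$ and $\pa^\eta g$ do not jump. This gives \eqref{natural}.

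Conversely, assume \eqref{natural}. Then $\delta v$, $\delta g$ and $\delta\cN$ do not jump. From $\sigma=QB$ and $B\cdot\cN=\beta$ we get
\[
\jump{\delta\sigma}=Q\jump{\delta B},\qquad \jump{\delta B}\cdot\cN=0 .
\]
Multiplying the second condition of \eqref{natural} by $\jump{\delta B}$ gives $\beta Q\jump{\delta B}\cdot\jump{\delta B}=0$. Hence $\jump{\delta B}=0$, and then $\jump{\delta q}=0$ and $\jump{\delta p}=0$.

Next, write $\hat\eta=(t,\eta)$. Varying the identity $Z_ig=(Z_i\hat\eta^\mu)\pa^\eta_\mu g$ and taking the jump gives $(Z_i\hat\eta^\mu)\jump{\delta(\pa^\eta_\mu g)}=0$ for all $i$. So $\jump{\delta(\pa_\mu^\eta g)}$ is proportional to $\cN_\mu$. This covector is spacelike, and the third condition of \eqref{natural} shows that the jump is zero.

We have shown that $\jump{\delta(J^{-1}XY)}=0$. Also $\jump{\delta p}=0$ gives $\delta(J^+/J^-)=\delta\lambda$. Therefore
\[
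\delta(XY^+-\lambda XY^-)=\delta\big(J^+\jump{J^{-1}XY}\big)=0 .
\]

{\it Step 4: the multiplier.} Define $KW=(K_1\xi,0)$, where
\[
K_1\xi=-\xi\cdot\nabla^\eta v+\chi\,(\dt\log J)\,\frac{\xi\cdot\cN}\beta\,B .
\]
On $\Sigma$, write $\xi=\xi^\top+\beta^{-1}(\xi\cdot\cN)B$, so that $\xi^\top\cdot\cN=0$. By \eqref{geo},
\[
K_1\xi=-\xi^\top\cdot\nabla^\eta v-\beta^{-1}(\xi\cdot\cN)\dt B\quad\text{on }\Sigma .
\]
Only tangential derivatives of $v$ and $B$ occur here, so $\jump K=0$.

The identity in (H3) is clear for the components $X\xi$ and $\nabla\dot g$. For the divergence it follows from
\[
\Div^\eta(\dt\xi-\xi\cdot\nabla^\eta v)=\dt\Div^\eta\xi-\xi\cdot\nabla^\eta\Div^\eta v
\]
and from $J\Div^\eta((c\cdot\xi)B)=X(c\cdot\xi)=cU$.
\end{proof}

\section{Construction of solutions}\label{seciter}

Let $Y^a=w^a+\cC(w^a)$, with $\Pi w^a=w^a$, be smooth and admissible on $[0,T]$. For small $w\in\cF$ define
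\[
Y(w)=(\mathrm{Id}+\cC)(w^a+\Pi w),\qquad\Phi(w)=\cP(Y(w))-\cP(Y^a)\in\cF .
\]
By Lemma \ref{chart}, every $Y(w)$ satisfies the jump conditions exactly.

Given $f\in\cF$, solve \eqref{linP} at $Y=Y(w)$ by Propositions \ref{solv} and \ref{linear}, and set $\Psi(w)f=\delta Y-\cC'(Y)\delta Y$. This function is fixed by $\Pi$, so $\Phi'(w)\Psi(w)f=f$.

We combine \eqref{tame} with the usual product and composition inequalities in $C^n$. They give an absolute integer $d\ge1$, and some $\delta_0>0$, such that for $|w|_{2d},|z|_{2d}\le\delta_0$ and all $n$,
\begin{gather}
|\Phi(w)|_n\le C_n(1+|w|_{n+d}),\qquad|\Psi(w)f|_n\le C_n\big(|f|_{n+d}+|w|_{n+d}|f|_0\big),\label{nm1}\\
|\Phi'(w)z|_d\le C|z|_{2d},\qquad|\Phi(w+z)-\Phi(w)-\Phi'(w)z|_d\le C|z|_{2d}^2 .\label{nm2}
\end{gather}
There are smoothing operators $\mathcal S_\theta:\cF\to\cF$, $\theta\ge1$, with
\[
|\mathcal S_\theta z|_{n+j}\le C_{n,j}\theta^j|z|_n,\qquad|z-\mathcal S_\theta z|_n\le C_{n,j}\theta^{-j}|z|_{n+j}.
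\]
To obtain them, extend across the boundary of $\bar\Omega$, and by zero to $t<0$. Then convolve in charts with a rescaled Schwartz kernel that is supported in $t\ge0$, has integral one, and has vanishing higher moments.

The next argument is the Nash--Moser iteration in the form of \cite{SR}. We include it because we need to know how it depends on the data.

\begin{proposition}\label{NM}
There is $\delta_1>0$ such that, for $f\in\cF$ with $|f|_{24d}\le\delta_1$, the equation $\Phi(w)=f$ has a solution $w\in\cF$. The number $\delta_1$ depends only on $\delta_0$ and finitely many of the constants above. Each $|w|_n$ is bounded in terms of finitely many of these constants and finitely many norms of $f$.
\end{proposition}

\begin{proof}
Take $\theta_0\ge2$, $\theta_{j+1}=\theta_j^{3/2}$ and $\delta_1=\theta_0^{-10d}$. Starting from $w_0=0$, put
\[
f_j=f-\Phi(w_j),\qquad z_j=\Psi(w_j)f_j,\qquad w_{j+1}=w_j+\mathcal S_{\theta_j}z_j .
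\]
We prove by induction that, if $\theta_0$ is large,
\begin{equation}\label{ind}
|w_j|_{2d}\le\delta_0,\qquad|f_j|_d\le\theta_j^{-10d}.
\end{equation}
This holds for $j=0$. Assume it up to the index $j$.

Fix $n$ and let $\alpha_i=1+|f|_{n+d}+|w_i|_{n+2d}$. By \eqref{nm1}, $|z_i|_n\le C_n\alpha_i$ and $\alpha_{i+1}\le C_n\theta_i^{2d}\alpha_i$ for $i\le j$. We have $\prod_{i<j}\theta_i\le\theta_j^2$, and $C_n^j/\theta_j$ is bounded independently of $j$ and $\theta_0$. Hence
\begin{equation}\label{zj}
|z_j|_n\le C_n'\theta_j^{5d}(1+|f|_{n+d}),\qquad|z_j|_0\le C|f_j|_d\le C\theta_j^{-10d}.
\end{equation}
The second bound gives $|w_{j+1}|_{2d}\le C\sum_i\theta_i^{-8d}\le\delta_0$. By \eqref{nm2}, and \eqref{zj} with $n=23d$,
\[
|f_{j+1}|_d\le C|z_j-\mathcal S_{\theta_j}z_j|_{2d}+C|\mathcal S_{\theta_j}z_j|_{2d}^2\le C\theta_j^{-16d}\le\theta_{j+1}^{-10d}.
\]
This proves \eqref{ind}.

Now use the first bound in \eqref{zj} with $2n$ in place of $n$, and interpolate with the second. We get $|\mathcal S_{\theta_j}z_j|_n\le C_n\theta_j^{-5d/2}(1+|f|_{2n+d})$. So $w_j$ converges in every $C^n$, and its limit solves $\Phi(w)=f$.
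\end{proof}

\section{Local well-posedness of \eqref{lag}}

\begin{proof}[Proof of Theorem \ref{main}]
{\it Step 1: existence.} By Borel's lemma there is a smooth $Y^\sharp$ whose Taylor series at $t=0$ is the one determined by the data. Put
\[
w^a=\Pi\big(Y^\sharp-\cC(Y^\sharp)\big),\qquad Y^a=w^a+\cC(w^a).
\]
By compatibility and Lemma \ref{chart}, read for Taylor series, $Y^a-Y^\sharp\in\cF$. Thus $Y^a$ is admissible on some interval $[0,T_0]$, and $\cP(Y^a)\in\cF$.

Let $\chi_0\in C_c^\infty(\mathbb R)$ equal $1$ on $[0,1]$, and let $f=-\chi_0(t/T)\cP(Y^a)$. As $T\to0$, $f$ tends to zero in every $C^n([0,T_0]\times\bar\Omega)$. For small $T$, Proposition \ref{NM} on $[0,T_0]$ gives $w$ with $\Phi(w)=f$. Then $Y(w)$ solves \eqref{lag} on $[0,T]$.

{\it Step 2: finite regularity.} Convergence of the iteration in $C^n$ uses \eqref{nm1} only for a finite range of indices. On such a range, Lemma \ref{high} and Proposition \ref{solv} need only finitely many derivatives of the coefficients and of $f$, and a finite order of vanishing of $f$ at $t=0$. For $k$ large in terms of $n$, Step 1 therefore applies with $Y^\sharp$ the Taylor polynomial of degree $k+1$. This gives the existence statement in (iii).

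{\it Step 3: uniqueness.} Let $Y,Y'\in C^{n_0}$ be solutions with the same data. Take $n_0$ so large that the estimates used below hold, as in Step 2. Use Section \ref{seciter} with $Y^a=Y$, and let $z=Y'-\cC(Y')-w^a$. Then $\Pi z=z$, and $z$ vanishes to high order at $t=0$.

Suppose that $z=0$ on $[0,t_*]$, where $0\le t_*<T$, and take all norms on $[0,t_*+\ep]$. Then $|z|_{4d}\to0$ as $\ep\to0$, and $\Phi(z)=\Phi(0)=0$. By uniqueness for the linear problem, $z=\Psi(0)\Phi'(0)z$. So \eqref{nm1}, \eqref{nm2} and interpolation give
\[
|z|_0\le C|\Phi'(0)z|_d\le C|z|_{2d}^2\le C|z|_0|z|_{4d},
\]
with $C$ independent of $\ep$. Hence $z=0$ slightly beyond $t_*$. It follows that $Y=Y'$.

{\it Step 4: continuous dependence.} Let $Y$ be the solution in (ii), and index the sequence by $j$. Each Taylor coefficient determined by the $j$-th data converges to that of $Y$. The map sending a smooth function to its Taylor series at $t=0$ is a surjection of Fr\'echet spaces, and hence open. So we can choose $Y_j^\sharp\to Y$ in $C^\infty([0,T]\times\bar\Omega)$.

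Then $Y_j^a\to Y$, the residuals $\cP_j(Y_j^a)$ of the $j$-th problems tend to zero in $\cF$, and the constants in \eqref{nm1} and \eqref{nm2} are uniform in $j$. For large $j$, Proposition \ref{NM} gives solutions on $[0,T]$ that are bounded in every $C^n$. By compactness and Step 3 they converge to $Y$.

{\it Step 5: the Einstein equations.} The map $\eta(t)$ is continuous, with $J>0$ on both sides of $\Sigma$. It is thus a local homeomorphism homotopic to the identity, and so a homeomorphism. In Eulerian variables we obtain a solution of \eqref{mhd}, \eqref{jumpE} and \eqref{reduced}. On each side, the divergence of \eqref{reduced} gives
\begin{equation}\label{gauge}
\nabla^\mu\nabla_\mu\Gamma_\nu+\mathrm{Ric}_\nu^\mu\Gamma_\mu=0 .
\end{equation}

Since $g$ is $C^1$ across the interface, $\Gamma$ is continuous. So $\jump{\nabla_\mu\Gamma_\nu}=\mathsf n_\mu\gamma_\nu$ for some $\gamma$. By the Gauss--Codazzi equations, $\mathbf G_{\mu\nu}\mathsf n^\mu$ contains no second transversal derivative of $g$, and hence does not jump. By \eqref{jumpE}, neither does $\bT_{\mu\nu}\mathsf n^\mu$. Contracting the jump of \eqref{reduced} with $\mathsf n^\mu$ gives $\frac12(\mathsf n^\mu\mathsf n_\mu)\gamma_\nu=0$. Thus $\Gamma$ is $C^1$ across the interface.

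At $t=0$, the same contraction with $dt$ and the constraints give $\dt\Gamma=0$. Equation \eqref{gauge} has $C^1$ principal coefficients and bounded lower order coefficients. The usual energy estimate gives $\Gamma=0$, which proves \eqref{einstein}.

{\it Step 6: geometric uniqueness.} Mark the other solution in (iv) with primes. We seek functions $y^\mu$ with $\Box_{g'}y^\mu=0$, whose values and unit normal derivatives at $t=0$ are those of our coordinates. On each side this determines the Taylor series of $y$ at $t=0$. In these formal coordinates the primed solution solves the reduced equations with our data, since $\Gamma=0$ fixes $\dt g_{0\mu}$. So it has the Taylor series of our solution.

It follows that, at $t=0$, the functions $(u'\cdot\pa)^ky$ and $(u'\cdot\pa)^k(b'\cdot\pa)y$ equal their unprimed counterparts for all $k$. In particular they do not jump. By Borel's lemma, the Taylor series of $y$ is realized by a smooth function that is $C^1$ across the interface.

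We correct this function to an exact solution by Proposition \ref{solv}, with $\cD=\nabla$ and $K=0$, in the Lagrangian coordinates of the primed solution. The interface is timelike and the Christoffel symbols are continuous, so the wave equation shows that $y$ is $C^2$ across it. For small time, the primed solution written in the coordinates $y$ thus solves \eqref{lag} with our data. Step 3 completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{data}]
Let $Y$ be the Lagrangian form of the given solution. Add $\ep\chi1_{\phi>0}s$ to $S_0$, and change $D_0$ so that the initial pressure is unchanged. Keep $Y$ on the $-$ side. Then \eqref{jumpL} prescribes new values of $Y^+$ and $\pa_\phi Y^+$ on $[0,T]\times\Sigma$.

The system $\cP=0$ is quasilinear. Its coefficient of $\pa_\phi^2Y$ is $-\cD_\phi^TA\cD_\phi$ composed with the invertible map $\delta Y\mapsto W$. So the system determines all $\pa_\phi^jY^+$, smoothly in $\ep$. Borel's lemma with a parameter gives maps $Y^\ep=Y+O(\ep)$ that satisfy the jump conditions and solve the equations to infinite order on $[0,T]\times\Sigma$. The associated Eulerian fields at $t=0$ are therefore compatible to all orders, and $\Div B=0$ holds exactly by \eqref{cauchy}. This settles (F).

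For (E), apply Step 5 above to Taylor series at the interface. We have $\Gamma=0$ on the $-$ side, $\jump\Gamma=\jump{\pa\Gamma}=0$, and \eqref{gauge}. So $\Gamma$ vanishes there to infinite order. The gauge conditions and the constraints thus hold at $t=0$ up to errors which are $O(\ep)$ and vanish to infinite order on $\Sigma$.

We remove the first error by changing $\dt g_{0\mu}$, which does not affect the constraints. We remove the second by changing $(v,D)$ at fixed $(g,B,S)$. This is possible because
\[
(v,D)\mapsto(\omega\bT^0_i,-\omega\bT^0_0)=(\ell_v,\ v\cdot\ell_v-\ell)
\]
is a local diffeomorphism. Indeed, $\ell_{vv}>0$, and at fixed $\ell_v$ the $D$-derivative of the last component is $-\ell_D=\tau e_\rho>0$. Both corrections vanish to infinite order on $\Sigma$, so compatibility is preserved.
\end{proof}

\section{Non-existence without transversality}\label{secnon}

\begin{proof}[Proof of Theorem \ref{non}]
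The argument is local near the sphere. Choose orthonormal coordinates in which $\Sigma=\{|x|=r_0\}$ and $B_0=\bar b\,\mathbf e_3$. Let $(r,\vartheta,x_3)$ be cylindrical coordinates, and let $\gamma$ be the equator. A bar denotes a value at the state of rest. Note that $\bar m=0$, and that $\bar\sigma=B_0$ and $\bar q$ are the same constants on both sides.

{\it Step 1: the data.} Take $0\le a\in C_c^\infty((-1,1)\times(1,2))$ with $a(0,\cdot)\not\equiv0$. Put $\delta_j=2^{-3^j}$, $\ep_j=\exp(-1/\delta_j)$ and
\[
v_0=\sum_{j\ge j_0}\ep_j\,a\Big(\frac{r-r_0}{\delta_j^3},\frac{x_3}{\delta_j}\Big)\mathbf e_\vartheta .
\]
The series converges in $C^\infty$, and its sum tends to zero as $j_0\to\infty$. For large $j$, the $j$-th term is supported outside the closed ball, at a distance between $\delta_j$ and $3\delta_j$ from $\gamma$. So $v_0$ vanishes to infinite order on $\Sigma$. The data are therefore compatible to all orders, as those of the state of rest are.

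Suppose that a solution $\eta\in C^7$ exists on some $[0,T]$, and put $\xi=\eta-x$. Fix a large $j$ and write $\delta=\delta_j$, $\ep=\ep_j$. The constants below may depend on the solution, but not on $j$.

{\it Step 2: local smallness.} Define
\[
\mathcal H=v\cdot m-L+\bar L-\bar\sigma\cdot(X\eta-B_0)+\bar q(J-1).
\]
Near $\{0\}\times\gamma$ the solution is close to rest, by continuity. Lemma \ref{convex} and Taylor's formula show that $\mathcal H$ is comparable there to $|v|^2+|X\eta-B_0|^2+|J-1|^2$. By \eqref{lag},
\[
\dt\mathcal H=X\big((\sigma-\bar\sigma)\cdot v\big)-J\Div^\eta\big((q-\bar q)v\big).
\]
The right-hand side is the divergence of a flux whose normal component does not jump. The flux is bounded by $\Lambda\mathcal H$ for some constant $\Lambda$.

Integrate over $\{\operatorname{dist}(x,\gamma)\le(1+\Lambda)\sqrt\delta-\Lambda t\}$. Since $\sqrt\delta=\delta_{j-1}^{3/2}$, the base of this region meets only the terms of $v_0$ of index at least $j$. It follows that $v$, and hence $\xi$, is $O(\ep)$ in $L^2$ on the set where $t\le\sqrt\delta$ and $\operatorname{dist}(x,\gamma)\le\sqrt\delta$.

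Multiply $\xi$ by a cutoff adapted to this set, and use the four-dimensional interpolation inequality $|f|_2\ls\norm f_{L^2_{t,x}}^{5/9}|f|_7^{4/9}$. On the set where $t\le\sqrt\delta/2$ and $\operatorname{dist}(x,\gamma)\le\sqrt\delta/2$, we obtain
\[
\sum_{|\alpha|\le2}|\pa^\alpha\xi|^2\ls\kappa:=\ep^{10/9}\delta^{-4}.
\]

{\it Step 3: two relations for the twist.} On the last set, Taylor expansion of \eqref{lag} gives
\begin{equation}\label{twist}
\bar M\dt^2\xi-X\sigma+\nabla q=O(\kappa),\qquad X\sigma\cdot\mathbf e_\vartheta=\bar b^2\pa_3^2\xi\cdot\mathbf e_\vartheta+O(\kappa),
\end{equation}
where $\bar M=(\bar e+\bar p)\,\mathrm{Id}+\bar b^2\operatorname{diag}(1,1,0)$. Let $\Xi(t,x_3)$ be the average of $\xi\cdot\mathbf e_\vartheta$ over the circle $r=r_0$ at height $x_3$.

The cylinder $r=r_0$ lies in the closure of the exterior region, and $\mathbf e_\vartheta\cdot\nabla q$ has mean zero on each circle. So \eqref{twist} gives
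\begin{equation}\label{alfven}
\dt^2\Xi-c_A^2\pa_3^2\Xi=O(\kappa),\qquad c_A^2=\bar b^2/(\bar e+\bar p+\bar b^2),
\end{equation}
with the exterior value of $\bar e$.

On $\gamma$, both $X$ and $\mathbf e_\vartheta$ are tangent to $\Sigma$. Hence $X\sigma$, $\mathbf e_\vartheta\cdot\nabla q$ and $\dt^2\xi$ do not jump there. The jump of \eqref{twist} then gives $\jump{\bar e}\,\dt^2\xi\cdot\mathbf e_\vartheta=O(\kappa)$ on $\gamma$. Since $\jump{\bar e}\ne0$, and $\xi=\dt\xi=0$ on $\{0\}\times\gamma$, we conclude that
\begin{equation}\label{tied}
\Xi(t,0)=O(\kappa)\qquad\text{for }t\le\sqrt\delta/2 .
\end{equation}

{\it Step 4: contradiction.} Apply d'Alembert's formula to \eqref{alfven} at $t=2\delta/c_A$. Since $a\ge0$, there is $c_0>0$ such that
\[
\Xi(t,0)=\frac1{2c_A}\int_{-2\delta}^{2\delta}\dt\Xi(0,x_3)\,dx_3+O(\kappa)\ge c_0\ep\delta-C\kappa .
\]
Together with \eqref{tied}, this gives $\delta^5\ls\ep^{1/9}=\exp(-1/(9\delta))$. That is false for large $j$.
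\end{proof}

\begin{thebibliography}{99}

\bibitem{Ach}
A. Achterberg. Variational principle for relativistic magnetohydrodynamics. \emph{Phys. Rev. A} \textbf{28} (1983).

\bibitem{Alinhac}
S. Alinhac. Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels. \emph{Comm. Partial Differential Equations} \textbf{14} (1989), 173--230.

\bibitem{AOS}
L. Andersson, T. A. Oliynyk, B. G. Schmidt. Dynamical compact elastic bodies in general relativity. \emph{Arch. Ration. Mech. Anal.} \textbf{220} (2016).

\bibitem{Anile}
A. M. Anile. \emph{Relativistic Fluids and Magneto-fluids}. Cambridge University Press, 1989.

\bibitem{FB}
Y. Four\`es-Bruhat. Th\'eor\`eme d'existence pour certains syst\`emes d'\'equations aux d\'eriv\'ees partielles non lin\'eaires. \emph{Acta Math.} \textbf{88} (1952), 141--225.

\bibitem{GW}
X. Gu, Y. Wang. On the construction of solutions to the free-surface incompressible ideal magnetohydrodynamic equations. \emph{J. Math. Pures Appl.} \textbf{128} (2019), 1--41.

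\bibitem{Lich}
A. Lichnerowicz. \emph{Relativistic Hydrodynamics and Magnetohydrodynamics}. Benjamin, 1967.

\bibitem{MTT1}
A. Morando, Y. Trakhinin, P. Trebeschi. Well-posedness of the linearized problem for MHD contact discontinuities. \emph{J. Differential Equations} \textbf{258} (2015), 2531--2571.

\bibitem{MTT2}
A. Morando, Y. Trakhinin, P. Trebeschi. Local existence of MHD contact discontinuities. \emph{Arch. Ration. Mech. Anal.} \textbf{228} (2018); arXiv:1612.04123.

\bibitem{SR}
X. Saint Raymond. A simple Nash--Moser implicit function theorem. \emph{Enseign. Math.} \textbf{35} (1989), 217--226.

\bibitem{STW}
P. Secchi, Y. Trakhinin, T. Wang. Stability and existence of relativistic plasma--vacuum interfaces. Preprint (2026), arXiv:2604.26864.

\bibitem{Trak}
Y. Trakhinin. Local existence of contact discontinuities in relativistic magnetohydrodynamics. \emph{Siberian Adv. Math.} \textbf{30} (2020); arXiv:2001.03973.

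\bibitem{TW2}
Y. Trakhinin, T. Wang. Well-posedness of free boundary problem in non-relativistic and relativistic ideal compressible magnetohydrodynamics. \emph{Arch. Ration. Mech. Anal.} \textbf{239} (2021); arXiv:1912.11924.

\bibitem{TW}
Y. Trakhinin, T. Wang. Nonlinear stability of MHD contact discontinuities with surface tension. \emph{Arch. Ration. Mech. Anal.} \textbf{243} (2022).

\bibitem{WX}
Y. Wang, Z. Xin. Existence of multi-dimensional contact discontinuities for the ideal compressible magnetohydrodynamics. \emph{Comm. Pure Appl. Math.} \textbf{77} (2024); arXiv:2112.08580.

\end{thebibliography}
\end{document}
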